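\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Higgs}{\mathrm{Higgs}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\eh}{\mathrm{\acute{e}h}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Exp}{\operatorname{Exp}}
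\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\hG}{\widehat{\mathbb{G}}_m}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\uC}{\underline{C}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tOm}{\widetilde{\Omega}}

\begin{document}

\title[A short proof of the singular $p$-adic Simpson correspondence]{A short proof of the $p$-adic Simpson correspondence for singular rigid-analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cai and Liu identifies the pro-\'etale vector bundles on a proper rigid-analytic variety with the Higgs bundles on its $\eh$-site. We give a short proof. It does not assume the smooth case, due to Heuer, which we derive on the way from local Sen theory and the primitive comparison theorem. It uses no Picard functors, no gluing of vector bundles along blowups, and no simplicial sites.
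\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete algebraically closed field $C$ over $\mathbb{Q}_p$, and put $B_2=B^+_{\mathrm{dR}}/\xi^2$. The $p$-adic Simpson correspondence began with Faltings' equivalence between generalized representations and Higgs bundles on a smooth projective curve \cite{Fal}. Abbes, Gros and Tsuji \cite{AGT} developed the theory of small objects in every dimension, and Heuer \cite{Heu} obtained the full equivalence for smooth proper rigid-analytic varieties. Cai and Liu \cite{CL} then removed the smoothness assumption by means of Guo's $\eh$-topology \cite{Guo}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Theorem \ref{thm.main}]\label{thm.intro}
Let $X$ be a proper rigid-analytic variety over $C$, and fix an exponential $\Exp\colon C\to 1+\mathfrak m$. There is a symmetric monoidal equivalence
\[
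\Vect(X_\proet)\xrightarrow{\ \simeq\ }\Higgs(X_\eh).
\]
More precisely, $X$ has a $1$-truncated smooth proper $\eh$-hypercover with a lift to $B_2$ in which triangles lift, and every such lifted hypercover determines an equivalence. These equivalences commute with pullback along morphisms of lifted hypercovers, compatibly with composition.
\end{theorem}

The source consists of the finite locally free modules over the completed structure sheaf $\hO$. For the target, let $\Omega^j_\eh$ be the $\eh$-sheafification of $Y\mapsto\Omega^j(Y)$, and put $\cO_\eh=\Omega^0_\eh$.

\begin{definition}[\cite{CL}]
The objects of $\Higgs(X_\eh)$ are the pairs $(E,\theta)$ in which $E$ is a finite locally free $\cO_\eh$-module on $X_\eh$ and $\theta\colon E\to E\otimes\Omega^1_\eh(-1)$ is a linear map with $\theta\wedge\theta=0$. Morphisms are linear maps commuting with $\theta$.
\end{definition}

\begin{remark}\label{rem.hypothesis}
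A triangle is a $C$-point in degree $2$ of the coskeleton (Definition \ref{def.hypercover}). In \cite[Definition 3.1, Remark 3.2]{CL}, a truncated simplicial variety stands for its coskeleton, and smoothness is required degreewise. Read with these conventions, the hypothesis of \cite{CL} supplies a smooth lifted term in degree $2$. Then triangles lift, and Theorem \ref{thm.intro} contains \cite[Theorems 1.1 and 4.4]{CL}, functoriality included.

Suppose instead that smooth lifts are given only in degrees $0$ and $1$. The equivalence asserted in \cite[Theorem 1.1]{CL} still exists, by the first assertion above. However, we claim no functoriality in such lifts. Transporting a descent datum through the smooth correspondences can then destroy the cocycle condition, as Warning \ref{warning} shows. The proof of \cite[Theorem 4.4]{CL} does not discuss this condition.
\end{remark}

The proof in \cite{CL} has three ingredients. The first is Heuer's theorem, which rests on pro-\'etale Picard functors of spectral varieties, representability results for them, and exponentials of rigid groups. The second is $\eh$-descent of vector bundles, proved with relative GAGA, Grothendieck's existence theorem and obstruction theory on blowups. The third is a theory of Higgs bundles on simplicial sites. We use none of them. Apart from the foundations of perfectoid geometry, we quote the local theory of the geometric Sen operator, the primitive comparison theorem, and Guo's results on $\eh$-covers, $\eh$-differentials and the existence of lifts.

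Here is the idea. On a toric chart, a Higgs field $\theta$ corresponds to the representation $\gamma\mapsto\exp\theta(\partial_\gamma)$. One would like to glue these by the operators $\exp\theta(t)$, where $t$ is the difference of two local sections of the Higgs--Tate torsor. The series diverges, but to give it a meaning it is enough to exponentiate the eigenvalues of $\theta(t)$. These eigenvalues form an additive cocycle on the spectral variety, which is proper. By primitive comparison the cocycle reduces uniquely to one with values in $C$, and to this we apply $\Exp$. The resulting twist does not change the fibre at a point equipped with a lift to $B_2$. Since maps of vector bundles are determined by their fibres, every compatibility needed in the singular case becomes an identity of linear algebra.

\begin{remark}
Several of these ideas are borrowed. The reduction to smooth hypercovers is that of \cite{Guo,CL}, following Deligne. Twisting over the spectral variety comes from \cite{Fal,Heu}, and the Higgs--Tate torsor from \cite{AGT}. Rigidifying the twist at points is also taken from \cite{Heu}, where an improvement is credited to Faltings. Primitive comparison is combined with an exponential in the rank one correspondence of \cite{HeuLine}. To our knowledge, Bhatt and Zhang use the same mechanism to recover Heuer's theorem from their Simpson gerbe, for which see \cite[\S4]{Bha}. Section \ref{sec.smooth} should be seen as an elementary way to carry it out, with no stacks. Finally, the use of the Sen operator to descend vector bundles is suggested in \cite[Remark 2.8]{CL}, after \cite[\S7]{HeuMod}. Our contribution is the direct construction of the twist, and the gluing argument on fibres with its treatment of the cocycle condition.
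\end{remark}

\subsection{Organization of the article}
Section \ref{sec.eh} compares $\eh$ and \'etale Higgs bundles on a smooth variety. Section \ref{sec.smooth} constructs the twist and deduces the smooth proper case. Section \ref{sec.proper} glues along a hypercover.

\begin{convention}
A variety is an adic space locally of finite type over $\Spa(C,\cO_C)$. We write $X_v$ for the $v$-site of diamonds over $X^\diamond$ \cite{SchD}. Since $X_\proet$ is locally perfectoid, $\Vect(X_\proet)=\Vect(X_v)$ by \cite[Theorem 3.5.8]{KL}. We call these objects $v$-bundles.

Let $Y$ be smooth. Put $\tOm_Y=\Omega^1_Y(-1)$ and let $T$ be its dual. The same symbols denote their pullbacks to $Y_v$. We view a Higgs field on a bundle $V$ as a linear map $\phi\colon T\to\underline{\mathrm{End}}(V)$ with commuting values. One has $\hO(Y)=\cO(Y)$ \cite[Proposition 3.23]{SchS}. Hence the pullback $\nu^*$ identifies \'etale vector bundles with the $v$-bundles that are \'etale-locally trivial.

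A lift of $Y$ is a smooth adic space $\bY$ over $B_2$ with reduction $Y$. By smoothness, $\bY(B_2)\to Y(C)$ is surjective. An exponential is a continuous homomorphism $\Exp\colon C\to1+\mathfrak m$ with $\log\circ\Exp=\mathrm{id}$, and we fix one. The symbol $\exp$ always denotes the power series.
\end{convention}

\section{\texorpdfstring{$\eh$}{eh}-descent of Higgs bundles}\label{sec.eh}

\subsection{Recollections on the \texorpdfstring{$\eh$}{eh}-topology}
The $\eh$-topology is generated by \'etale covers, universal homeomorphisms, and blowup covers $Z\sqcup\mathrm{Bl}_ZX\to X$. The site $X_\eh$ consists of all varieties over $X$.

\begin{proposition}[{\cite[Theorem 2.4.11, Corollary 2.4.12, Theorem 4.0.2]{Guo}}]\label{prop.guo}\leavevmode
\begin{enumerate}
\item Every $\eh$-cover of a quasicompact variety $X$ is refined by a finite composite $Y\to X_{\mathrm{red}}$ of \'etale covers and blowup covers, with $Y$ smooth.
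\item If $Y$ is smooth, then $\Omega^j_\eh(Y)=\Omega^j(Y)$ for all $j\ge0$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem.section}
An $\eh$-cover of a nonempty smooth variety $Y$ has a section over some nonempty \'etale $W\to Y$. In particular, all $\eh$-covers are surjective on $C$-points.
\end{lemma}

\begin{proof}
We may take $Y$ affinoid. Starting from $W=Y$, we lift through the covers of Proposition \ref{prop.guo}(1) one at a time. For an \'etale cover, replace $W$ by the pullback of the cover. For a blowup cover, either the reduced space $W$ maps into the centre, or a nonempty open of $W$ maps to its complement, where the blowup is an isomorphism. For the last claim, pull the cover back to $\Spa C$.
\end{proof}

The generating covers are \'etale covers or proper surjections, so they are $v$-covers. As $(-)^\diamond$ preserves fibre products, we get a morphism of ringed sites $\sigma\colon(X_v,\hO)\to(X_\eh,\cO_\eh)$. The fibre of an $\eh$-vector bundle $E$ at a $C$-point means the fibre of $\sigma^*E$.

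\begin{lemma}\label{lem.points}
Let $X$ be any variety.
\begin{enumerate}
\item The functor $\sigma^*\colon\Vect(X_\eh)\to\Vect(X_v)$ is fully faithful.
\item A morphism in either category is determined by its fibres at the points of $X(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\cO_\eh\to\sigma_*\hO$ is bijective on smooth varieties, and these cover every variety. So it is an isomorphism, and $E=\sigma_*\sigma^*E$ for every vector bundle $E$.

(2) Let $h$ be a nonzero morphism of $v$-bundles. On some affinoid perfectoid $W\in X_\proet$ it is given by a nonzero matrix. Since $\hO(W)$ is uniform, the open locus where this matrix does not vanish is nonempty. Its image in $X$ is open \cite[Lemma 3.10]{SchH}, so it contains a $C$-point $x$. Then $h_x\ne0$.
\end{proof}

\subsection{The geometric Sen operator}
Let $Y$ be smooth. A \emph{chart} is an affinoid $U$, \'etale over $Y$, with a map $(x_1,\dots,x_d)\colon U\to\mathbb T^d$ to the affinoid torus that is a composite of rational embeddings and finite \'etale maps. Adjoining all $p$-power roots of the $x_i$ gives an affinoid perfectoid torsor $\tU\to U$ under $\Gamma=\mathbb Z_p(1)^d$. For $\gamma=(\gamma_i)\in\Gamma$, put
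\[
\partial_\gamma=\sum_i\gamma_i\otimes x_i\frac{\partial}{\partial x_i}\in T(U).
\]
We \emph{refine} charts in two ways. One is to pass to $\tU/p^n\Gamma$ with coordinates $x_i^{1/p^n}$, which replaces $\Gamma$ by its subgroup $p^n\Gamma$ and does not change $\partial_\gamma$. The other is to pass to an \'etale cover by charts with the same coordinates.

A basis of $V(\tU)$, for a $v$-bundle $V$, is \emph{normal} if each $\gamma\in\Gamma$ acts on it by the matrix $\exp\Theta(\partial_\gamma)$, where $\Theta$ is a Higgs field on $\cO_U^r$ with all $\Theta(\partial_\gamma)\in p^2M_r(\cO^+(U))$. A normal basis stays normal under refinement. We quote the following local result.

\begin{theorem}[{\cite{Fal}, \cite[Theorem 1.0.3]{RC}, \cite[\S4, Theorem 4.8]{Heu}}]\label{thm.sen}
Every $v$-bundle $V$ on $Y$ has normal bases on a family of charts covering $Y$. It carries a Higgs field $\theta_V$, natural in $V$, whose matrix in any normal basis is $\Theta$.
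\end{theorem}

The first assertion is Faltings' local correspondence. The field $\theta_V$ is the geometric Sen operator: $\theta_V(\partial_\gamma)$ is the derivative of the action of $\gamma$ on the locally analytic vectors of $V(\tU)$.

\subsection{Descent of Higgs bundles}

\begin{proposition}\label{prop.eh}
If $Y$ is smooth, pullback is a symmetric monoidal equivalence $\Higgs(Y_\et)\to\Higgs(Y_\eh)$, compatible with morphisms of smooth varieties.
\end{proposition}

\begin{proof}
We first show that every $E\in\Vect(Y_\eh)$ is \'etale-locally trivial. Let $U$ be a connected chart on which $V=\sigma^*E$ has a normal basis, with Higgs field $\Theta$. By Lemma \ref{lem.section}, $E$ is trivial on a nonempty chart $W$ that is \'etale over $U$. A trivializing basis is normal with Higgs field $0$, so $\theta_V|_W=0$. Thus $\Theta$ vanishes on a nonempty open of the smooth connected affinoid $U$, and hence $\Theta=0$. The normal basis is therefore $\Gamma$-invariant, and $V|_U$ is trivial. By Lemma \ref{lem.points}(1), so is $E|_U$.

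In \'etale-local bases, the transition maps, morphisms, Higgs fields and the tensor $\theta\wedge\theta$ are matrices of sections of twists of $\Omega^j_\eh$, $j\le2$, over smooth varieties. By Proposition \ref{prop.guo}(2) these are ordinary functions and forms, with their ordinary pullbacks.
\end{proof}

\section{Twisting and the correspondence for smooth proper varieties}\label{sec.smooth}

In this section $Y$ is smooth and proper, with a lift $\bY$. We prove Heuer's theorem in the following form.

\begin{theorem}[{cf.\ \cite[Theorem 5.1]{Heu}}]\label{thm.smooth}
There is an equivalence $\Phi=\Phi_\bY\colon\Higgs(Y_\et)\to\Vect(Y_v)$, and for each $l\in\bY(B_2)$ with reduction $y$ there is an isomorphism $\iota_l\colon E_y\to\Phi(E)_y$, natural in the Higgs bundle $E$. They have the following properties.
\begin{enumerate}
\item If $\tilde f\colon\bY'\to\bY$ lifts a morphism $f$ of smooth proper varieties, there is an isomorphism $\Phi_{\bY'}(f^*E)\cong f^*\Phi_\bY(E)$ carrying each $\iota_{l'}$ to $\iota_{\tilde f(l')}$.
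\item There are isomorphisms $\Phi(E_1)\otimes\Phi(E_2)\cong\Phi(E_1\otimes E_2)$ and $\hO\cong\Phi(\cO,0)$ carrying $\iota_l\otimes\iota_l$ and the identity, respectively, to $\iota_l$ for every $l$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem.coherence}
No coherence conditions need to be listed. Every $C$-point lifts, so by Lemma \ref{lem.points}(2) the isomorphisms in (1) and (2) are unique. For the same reason they are natural in $E$, compatible with composition and with each other, and make $\Phi$ symmetric monoidal. Indeed, on a fibre the maps $\iota_l$ turn each of them into an identity map.
\end{remark}

\subsection{Exponentials of torsors}
Let $\uC\subset\hO$ be the $v$-sheaf of continuous $C$-valued functions, and let $\hG=1+\hO^{\circ\circ}$. The logarithm $\hG\to\hO$ is surjective with kernel $\mu_{p^\infty}$. The exponential defines a homomorphism $\Exp\colon\uC\to\hG$.

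\begin{lemma}\label{lem.constant}
If $Z$ is a proper variety, every $\hO$-torsor $P$ on $Z_v$ contains a unique $\uC$-subtorsor $Q$.
\end{lemma}

\begin{proof}
The primitive comparison theorem \cite[Theorem 3.17]{SchS}, which needs no smoothness, says that
\[
R\Gamma(Z,\cO_C/p)\longrightarrow R\Gamma(Z,\cO^+/p)
\]
is an almost isomorphism. Both sides may be computed on $Z_v$, up to almost isomorphism \cite[\S8, \S14]{SchD}. Pass to coefficients modulo $p^n$ by induction, take the derived limit, and invert $p$. This gives $R\Gamma(Z_v,\uC)=R\Gamma(Z_v,\hO)$, so $\hO/\uC$ has no cohomology. The $\hO/\uC$-torsor $P/\uC$ therefore has exactly one section, and $Q$ is its preimage.
\end{proof}

\begin{construction}\label{con.M}
Let $M(P)$ be the $\hG$-torsor obtained by pushing out $Q$ along $\Exp$. It comes with maps
\[
\Exp\colon Q\to M(P),\qquad \log\colon M(P)\to P,\quad u\cdot\Exp(q)\mapsto q+\log u.
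\]
The fibres of $\log$ are $\mu_{p^\infty}$-torsors. Because $Q$ is unique, the construction commutes with isomorphisms of torsors and with pullback along maps of proper varieties, and it takes sums and negatives of torsors to products and inverses. Uniqueness also shows that for $Z=\Spa C$ every section of $P$ lies in $Q$.
\end{construction}

\subsection{Frames on spectral varieties}
The \emph{Higgs--Tate torsor} $\cL$ is the sheaf on $Y_v$ whose sections over an affinoid perfectoid $W$ are the lifts of $W\to Y$ to a $B_2$-morphism $\Spa(\mathbb B^+_{\mathrm{dR}}(W)/\xi^2)\to\bY$. The square-zero ideal of this thickening is $\hO(1)(W)$. As $\bY$ is smooth, $\cL$ is a torsor under $T$.

Let $Z$ be a closed subvariety of the total space of $\tOm_Y$ that is finite over $Y$, and hence proper. Write $Z_W=Z\times_YW$, and let $z\colon T|_Z\to\hO$ be the tautological linear form. Pushing out $\cL|_Z$ along $z$ gives an $\hO$-torsor $P_Z$ on $Z_v$. Each $l\in\cL(W)$ gives a section $\langle z,l\rangle\in P_Z(Z_W)$, and $\langle z,l+t\rangle=\langle z,l\rangle+z(t)$. Define sheaves on $Y_v$ by
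\begin{align*}
F_Z(W)&=\{(l,m)\in\cL(W)\times M(P_Z)(Z_W):\ \log m=\langle z,l\rangle\},\\
G_Z(W)&=\{(t,u)\in T(W)\times\hG(Z_W):\ \log u=z(t)\}.
\end{align*}
We call the sections of $F_Z$ \emph{frames}. The commutative group $G_Z$ acts by $(t,u)(l,m)=(l+t,um)$, and any two frames differ by a unique element of $G_Z$.

\begin{lemma}\label{lem.frame}
After refining any given chart $U$, we have $|z(\partial_\gamma)|\le|p^2|$ on $Z_U$, and there is a frame $s\in F_Z(\tU)$ such that
\[
\gamma s=(\partial_\gamma,\exp z(\partial_\gamma))\,s\qquad\text{for all }\gamma\in\Gamma.
\]
In particular, $F_Z$ is a $G_Z$-torsor.
\end{lemma}

\begin{proof}
Since $Z_U$ is quasicompact, the bound holds once $\Gamma$ is replaced by some $p^n\Gamma$. Lift $U$ to an \'etale $\mathbb U\to\bY$, and lift the $x_i$ to units on $\mathbb U$. These are \'etale coordinates, so $x_i\mapsto[x_i^\flat]$ defines a section $l\in\cL(\tU)$. We have $\gamma[x_i^\flat]-[x_i^\flat]=([\gamma_i]-1)[x_i^\flat]$, which is $\gamma_i\otimes x_i$ in $\hO(1)$. Hence $\gamma l=l+\partial_\gamma$.

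The solutions of $\log m=\langle z,l\rangle$ form a $\mu_{p^\infty}$-torsor on $Z_{\tU}$. The continuous action
\[
\gamma*m=\exp(-z(\partial_\gamma))\cdot\gamma m
\]
preserves it, and so descends it to a $\mu_{p^\infty}$-torsor on $Z_U$. Such a torsor comes from the \'etale site \cite[Propositions 14.7 and 14.8, Lemma 15.6]{SchD}. The finite morphism $Z_U\to U$ has no higher \'etale direct images \cite[\S2.6]{Hub}, so the torsor has a section after we pass to an \'etale cover of $U$. This gives a solution $m$ with $\gamma*m=m$ for all $\gamma$. Take $s=(l,m)$.
\end{proof}

\subsection{Twisting by a Higgs field}
Let $V$ be a $v$-bundle on $Y$ with an arbitrary Higgs field $\phi$. Its fibre at a geometric point $\Spa(K,\cO_K)\to Y$ is the direct sum of the joint generalized eigenspaces $V_z$ of $\phi$. The eigenvalues $z$ lie in the fibre of $\tOm_Y$. We call a subvariety $Z$ as above a \emph{support} of $\phi$ if it contains the eigenvalues at every geometric point.

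Supports exist. Indeed, write $\det(\lambda-\phi(t))=\lambda^r+a_1(t)\lambda^{r-1}+\dots+a_r(t)$. The $a_i$ are sections of $\nu^*\Sym^i\tOm_Y$, hence of $\Sym^i\tOm_Y$. The equation $z^r+a_1z^{r-1}+\dots+a_r=0$ in $\Sym^r\tOm_Y$ defines a closed subvariety that contains the eigenvalues. It is finite over $Y$, because each coordinate of $z$ satisfies a monic equation.

\begin{lemma}\label{lem.calculus}
Let $Z$ be a support of $\phi$, let $W\to Y$ be perfectoid, and let $(t,u)\in G_Z(W)$. There is a unique endomorphism $\rho(t,u)$ of $V|_W$ which, at every geometric point of $W$, acts on each $V_z$ by
\begin{equation}\label{eq.rho}
u(z)\exp\bigl(\phi(t)-z(t)\bigr).
\end{equation}
\end{lemma}

The series is a finite sum, since $\phi(t)-z(t)$ is nilpotent on $V_z$.

\begin{proof}
Uniqueness holds because perfectoid rings are uniform. Hence existence is a $v$-local question. We may assume that $V$ and $T$ are free and that $\phi$ is upper triangular. Indeed, the variety of commuting $d$-tuples of matrices with a stable full flag is proper and surjective over the variety of commuting $d$-tuples, so it is a $v$-cover. The diagonal entries of $\phi$ are then sections $z_1,\dots,z_r$ of $Z_W\to W$.

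Fix $w\in W$, and partition the indices according to the value $z_i(w)$. Choose a section $t_0$ of $T$ that separates the distinct values. After shrinking $W$ around $w$, the function $z_i(t_0)-z_j(t_0)$ is a unit whenever $i$ and $j$ lie in different parts. The characteristic polynomial of $\phi(t_0)$ is then the product of the pairwise comaximal factors $\prod_{i\in I}(\lambda-z_i(t_0))$, one for each part $I$. So $V$ is a direct sum of $\phi$-stable subbundles $V_I$, and the eigenvalues on $V_I$ are the $z_i$ with $i\in I$. We treat each $V_I$ separately.

Pick $j\in I$. For $i\in I$ the function $u(z_i)/u(z_j)$ equals $1$ at $w$, so after shrinking $W$ it lies in $1+p^2\hO^+(W)$. Then its logarithm $z_i(t)-z_j(t)$ lies in $p^2\hO^+(W)$, and $u(z_i)=u(z_j)\exp(z_i(t)-z_j(t))$. Put $N=\phi(t)-z_j(t)$ on $V_I$. By Cayley--Hamilton, $N/p^2$ is integral over $\hO^+(W)$, so $\exp N$ converges. The endomorphism $u(z_j)\exp N$ has the fibres \eqref{eq.rho}.
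\end{proof}

Three facts can be read off from \eqref{eq.rho}. The map $\rho$ is an action of $G_Z$ on $V$ that commutes with $\phi$. It is natural for morphisms between pairs $(V,\phi)$ with support $Z$. And $\rho(t,\exp z(t))=\exp\phi(t)$ whenever $|z(t)|\le|p^2|$ on $Z_W$.

\begin{construction}\label{con.twist}
The \emph{twist} of $V$ by $\phi$ is the $v$-bundle
\[
V^\phi=F_Z\times^{G_Z}V.
\]
Its local sections are classes $[s,v]$, subject to $[gs,v]=[s,\rho(g)v]$. It inherits the Higgs field $\phi$. For a frame $s$ as in Lemma \ref{lem.frame} and $v\in V(\tU)$, we have
\begin{equation}\label{eq.local}
\gamma[s,v]=[s,\ \exp(\phi(\partial_\gamma))\,\gamma v].
\end{equation}

Let $l\in\bY(B_2)$ lift $y$. As a diamond, $Z_y$ is a finite set of $C$-points. By Construction \ref{con.M}, there is thus a distinguished frame $s_l=(l,\Exp\langle z,l\rangle)$ over $y$. We define
\[
\iota_l\colon V_y\xrightarrow{\ \simeq\ }(V^\phi)_y,\qquad v\mapsto[s_l,v].
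\]

If $Z\subset Z'$ are supports, restriction of frames identifies the two twists and preserves every $\iota_l$. An identification with this property is unique by Lemma \ref{lem.points}(2). Since we can take unions of supports, the twist and the maps $\iota_l$ are independent of $Z$ and functorial in $(V,\phi)$.
\end{construction}

\begin{proposition}\label{prop.twist}
There are isomorphisms as follows.
\begin{enumerate}
\item $(f^*V)^{\phi\circ df}\cong f^*(V^\phi)$, for $\tilde f\colon\bY'\to\bY$ as in Theorem \ref{thm.smooth}, carrying $\iota_{l'}$ to $\iota_{\tilde f(l')}$.
\item $V_1^{\phi_1}\otimes V_2^{\phi_2}\cong(V_1\otimes V_2)^{\phi_1\otimes1+1\otimes\phi_2}$ and $\hO\cong\hO^{\,0}$, carrying $\iota_l\otimes\iota_l$ and the identity to $\iota_l$.
\item $V\cong(V^\phi)^{-\phi}$, natural in $(V,\phi)$ and commuting with $\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each isomorphism comes from a map of frames, supplied by Construction \ref{con.M}.

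(1) Let $Z'$ be the image of the finite map $h\colon Z_{Y'}\to\tOm_{Y'}$, $z\mapsto z\circ df$. It is a support of $\phi\circ df$. Composition with $\tilde f$ is a $df$-equivariant map $\cL'\to f^*\cL$ of Higgs--Tate torsors. It identifies $h^*P_{Z'}$ with the pullback of $P_Z$ to the proper variety $Z_{Y'}$. We obtain compatible maps
\[
F_{Z'}\to f^*F_Z,\ \ (l',m')\mapsto(\tilde fl',h^*m'),\qquad
G_{Z'}\to f^*G_Z,\ \ (t',u')\mapsto(df(t'),h^*u').
\]
By \eqref{eq.rho}, the second respects the actions on $f^*V$. So the first induces an isomorphism of twists, and it sends $s_{l'}$ to $s_{\tilde f(l')}$.

(2) Let $Z_i$ be a support of $\phi_i$. Then $Z_1\times Z_2$ is a support for $V_1\boxtimes V_2$ on $Y\times Y$. For the lift $\bY\times_{B_2}\bY$, the torsor $P_{Z_1\times Z_2}$ is the sum of the pullbacks of the $P_{Z_i}$. Thus two frames $(l_i,m_i)$ give a frame $((l_1,l_2),m_1m_2)$, which is distinguished if both are. By \eqref{eq.rho},
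\[
\rho((t_1,t_2),u_1u_2)=\rho(t_1,u_1)\otimes\rho(t_2,u_2).
\]
Hence twisting commutes with $\boxtimes$, compatibly with the maps $\iota$. Now apply (1) to the diagonal. For the unit, apply (1) to $\bY\to\Spa B_2$.

(3) The reflection $-Z$ is a support of $-\phi$, and $z\mapsto-z$ identifies $P_{-Z}$ with the negative of $P_Z$. So a frame $s=(l,m)$ for $Z$ gives a frame $\bar s=(l,m^{-1})$ for $-Z$. Changing $s$ by $(t,u)$ changes $\bar s$ by $(t,u^{-1})$. By \eqref{eq.rho} applied to $-\phi$, this element acts as $\rho(t,u)^{-1}$. The local isomorphisms $v\mapsto[\bar s,[s,v]]$ are therefore independent of $s$, and they glue.
\end{proof}

\subsection{The correspondence for smooth proper varieties}

\begin{proof}[Proof of Theorem \ref{thm.smooth}]
Put $\Phi(E,\theta)=(\nu^*E)^\theta$, with the maps $\iota_l$ of Construction \ref{con.twist}. Properties (1) and (2) follow from Proposition \ref{prop.twist}. It remains to find a quasi-inverse.

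Take a chart on which $E$ has a basis $e$. Refine it so that the matrices of all $\theta(\partial_\gamma)$ lie in $p^2M_r(\cO^+(U))$ and there is a frame $s$ as in Lemma \ref{lem.frame}. By \eqref{eq.local}, $[s,e]$ is a normal basis of $\Phi(E,\theta)$ with $\Theta=\theta$. So the Sen operator of $\Phi(E,\theta)$ is the inherited field $\theta$.

Conversely, let $V$ be a $v$-bundle, and take a chart with a normal basis $e$. Refine it so that there is a frame $s$ as in Lemma \ref{lem.frame} for a support of $-\theta_V$. Since $\gamma e=\exp(\theta_V(\partial_\gamma))e$, formula \eqref{eq.local} shows that $[s,e]$ is a $\Gamma$-invariant basis of $V^{-\theta_V}$. Thus $V^{-\theta_V}$ is \'etale-locally trivial, and
\[
\Psi(V)=(V^{-\theta_V},\theta_V)
\]
defines a functor $\Vect(Y_v)\to\Higgs(Y_\et)$. Proposition \ref{prop.twist}(3) now gives natural isomorphisms
\[
\Psi\Phi(E,\theta)=\bigl(((\nu^*E)^\theta)^{-\theta},\theta\bigr)\cong(E,\theta),\qquad
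\Phi\Psi(V)=(V^{-\theta_V})^{\theta_V}\cong V.\qedhere
\]
\end{proof}

\section{The correspondence for proper rigid-analytic varieties}\label{sec.proper}

\subsection{Hypercovers and triangles}

\begin{definition}\label{def.hypercover}
A \emph{$1$-truncated smooth proper $\eh$-hypercover} of $X$ is an augmented $1$-truncated simplicial variety $X_1\rightrightarrows X_0\to X$ such that $X_0$ and $X_1$ are smooth and proper, and $X_0\to X$ and $X_1\to X_0\times_XX_0$ are $\eh$-covers. A \emph{lift} $\bX_\bullet$ consists of lifts of $X_0$ and $X_1$ and of the simplicial maps between them. A lift of $X$ itself is not needed.

We regard a point $e$ of $X_1(C)$ or of $\bX_1(B_2)$ as an edge from $d_1e$ to $d_0e$. A \emph{triangle} is a triple of edges $(e,e',e'')$ of the shape $a\to b$, $b\to c$, $a\to c$. We say that \emph{triangles lift} if every triangle in $X_1(C)$ is the reduction of a triangle in $\bX_1(B_2)$.
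\end{definition}

\begin{lemma}\label{lem.glue}
Let $\cF(Y)$ denote either $\Vect(Y_v)$ or $\Higgs(Y_\eh)$. Pullback identifies $\cF(X)$ with the symmetric monoidal category of pairs $(E,\alpha)$, where $E\in\cF(X_0)$ and $\alpha\colon d_1^*E\to d_0^*E$ is an isomorphism in $\cF(X_1)$ whose fibres satisfy
\begin{equation}\label{eq.cocycle}
\alpha_{e'}\alpha_e=\alpha_{e''}\qquad\text{for every triangle }(e,e',e'')\text{ in }X_1(C).
\end{equation}
\end{lemma}

\begin{proof}
In both cases $\cF$ is an $\eh$-stack, in the first because $\eh$-covers are $v$-covers. So $\cF(X)$ is the category of descent data $(E,\beta)$ for $X_0\to X$. Pulling $\beta$ back along the cover $X_1\to R:=X_0\times_XX_0$ is a fully faithful functor to pairs. We must show that every $\alpha$ satisfying \eqref{eq.cocycle} arises in this way.

By Lemma \ref{lem.section}, every point of $R(C)$ comes from an edge. Let $e_1,e_2$ be edges from $a$ to $b$, and choose an edge $o$ from $b$ to $b$. The triangle $(o,o,o)$ gives $\alpha_o=1$, and then $(e_1,o,e_2)$ gives $\alpha_{e_1}=\alpha_{e_2}$. By Lemma \ref{lem.points}(2), the two pullbacks of $\alpha$ to $X_1\times_RX_1$ agree. Hence $\alpha$ descends to an isomorphism $\beta$ on $R$. By \eqref{eq.cocycle}, $\beta$ satisfies the cocycle condition at every $C$-point of $X_0\times_XX_0\times_XX_0$, and therefore everywhere.
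\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm.main}
Let $X$ be a proper variety.
\begin{enumerate}
\item There is a $1$-truncated smooth proper $\eh$-hypercover of $X$ with a lift $\bX_\bullet$ in which triangles lift.
\item Every such $\bX_\bullet$ determines, together with $\Exp$, a symmetric monoidal equivalence
\[
S_{\bX_\bullet,\Exp}\colon\Vect(X_\proet)\xrightarrow{\ \simeq\ }\Higgs(X_\eh).
\]
\item Let $f\colon X'\to X$ be a morphism of proper varieties, and let $\tilde f\colon\bX'_\bullet\to\bX_\bullet$ be a morphism of such lifted hypercovers whose reduction lies over $f$. Then $\tilde f$ induces a monoidal natural isomorphism
\[
S_{\bX'_\bullet,\Exp}\circ f^*\cong f^*\circ S_{\bX_\bullet,\Exp},
\]
and these isomorphisms are compatible with composition.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For every $n$, a proper variety has an $n$-truncated smooth proper $\eh$-hypercover that lifts to $B_2$ together with its simplicial maps \cite[Proposition 7.4.4]{Guo}. Take $n=2$. The term $X_2$ covers the variety of triangles, so by Lemma \ref{lem.section} each triangle is the boundary of a point of $X_2(C)$. This point lifts to $\bX_2(B_2)$, and the boundary of the lift is a lifted triangle.

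(2) We use Proposition \ref{prop.eh} to identify \'etale and $\eh$ Higgs bundles on $X_0$ and $X_1$. Let $E$ be a Higgs bundle on $X_0$, and put $V=\Phi_{\bX_0}(E)$. Theorem \ref{thm.smooth}(1) gives $d_i^*V\cong\Phi_{\bX_1}(d_i^*E)$. As $\Phi_{\bX_1}$ is fully faithful, the isomorphisms of Higgs bundles $\alpha\colon d_1^*E\to d_0^*E$ correspond bijectively to the isomorphisms $\alpha'\colon d_1^*V\to d_0^*V$. If an edge $e$ has a lift $\tilde a\to\tilde b$, then
\begin{equation}\label{eq.conjugate}
\alpha'_e=\iota_{\tilde b}\circ\alpha_e\circ\iota_{\tilde a}^{-1}.
\end{equation}
Given a triangle $(e,e',e'')$, choose a lift of it, with vertices $\tilde a,\tilde b,\tilde c$. Then
\[
\alpha'_{e'}\alpha'_e=\iota_{\tilde c}\,\alpha_{e'}\alpha_e\,\iota_{\tilde a}^{-1},\qquad
\alpha'_{e''}=\iota_{\tilde c}\,\alpha_{e''}\,\iota_{\tilde a}^{-1}.
\]
So $\alpha$ satisfies \eqref{eq.cocycle} if and only if $\alpha'$ does. By \eqref{eq.conjugate} and Lemma \ref{lem.points}(2), a morphism of Higgs bundles on $X_0$ commutes with the maps $\alpha$ if and only if its image commutes with the maps $\alpha'$. Since $\Phi_{\bX_0}$ is an equivalence, Lemma \ref{lem.glue} shows that $(E,\alpha)\mapsto(V,\alpha')$ is an equivalence
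\[
\Phi_{\bX_\bullet}\colon\Higgs(X_\eh)\xrightarrow{\ \simeq\ }\Vect(X_v)=\Vect(X_\proet).
\]
The tensor and unit isomorphisms of $\Phi_{\bX_0}$ respect the maps $\iota$. By \eqref{eq.conjugate} they commute with the maps $\alpha'$ on all fibres, so they descend and make $\Phi_{\bX_\bullet}$ symmetric monoidal. Let $S_{\bX_\bullet,\Exp}$ be its adjoint quasi-inverse.

(3) The isomorphism $\Phi_{\bX'_0}(f_0^*E)\cong f_0^*\Phi_{\bX_0}(E)$ respects the maps $\iota$, and $\tilde f$ takes lifted edges to lifted edges. By \eqref{eq.conjugate}, it descends to an isomorphism $\Phi_{\bX'_\bullet}\circ f^*\cong f^*\circ\Phi_{\bX_\bullet}$. By Remark \ref{rem.coherence}, this is natural, monoidal and compatible with composition. Passing to adjoints gives the claim.
\end{proof}

We end with the example promised in Remark \ref{rem.hypothesis}. It is not used in the proof.

\begin{warning}\label{warning}
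If triangles do not lift, $\alpha'$ can fail the cocycle condition, even when $\bX_\bullet$ is augmented over a flat lift of $X$. Let $\mathbb E$ be an elliptic curve over $B_2$, and let $\epsilon\ne0$ be a $B_2$-point that reduces to the origin. We also view $\epsilon$ as a vector in the fibre of $T$ there. In $\mathbb E\times\mathbb E$ consider the relative Cartier divisors
\[
\mathbb D_1=\{y=0\},\qquad\mathbb D_2=\{x=0\},\qquad\mathbb D_3=\{x+y=\epsilon\}.
\]
Their sum $\bX$ is a flat lift of a curve $X$ made of three elliptic curves $D_i$ through one point. Put $\bX_0=\coprod\mathbb D_i$ and $\bX_1=\bX_0\times_\bX\bX_0$. The latter is the disjoint union of $\bX_0$ and six copies of $\Spa B_2$, so we have a lifted $1$-truncated smooth proper $\eh$-hypercover. Let $e_{ij}$ be the edge from the origin of $D_i$ to that of $D_j$. The unique lifts of $e_{12}$, $e_{23}$, $e_{13}$ lie over $(0,0)$, $(0,\epsilon)$, $(\epsilon,0)$, so this triangle does not lift.

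Take the trivial line bundle on $X_0$ with $\alpha=1$, and with Higgs field a nonzero form $\omega$ on $D_1$ and $0$ on $D_2$ and $D_3$. This is an object of $\Higgs(X_\eh)$. For a line bundle with Higgs field $\theta$, Construction \ref{con.twist} gives $\iota_{l+t}=\Exp(\theta(t))\,\iota_l$. Then \eqref{eq.conjugate} yields
\[
\alpha'_{e_{23}}\alpha'_{e_{12}}=\Exp(\omega(\epsilon))\,\alpha'_{e_{13}}.
\]
The scalar is not $1$, because its logarithm is $\omega(\epsilon)\ne0$.
\end{warning}

\end{document}
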